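\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}

\title{There Is No Maximal Decidable Structure\\ for Guarded Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite structure is maximal for a logic if its theory is decidable, but becomes undecidable whenever a non-definable relation is added. Elgot and Rabin asked in 1966 whether maximal structures exist. We show that none exists for guarded second-order logic, known on graphs as MSO$_2$. For monadic second-order logic, we show that no structure whose Gaifman graph excludes a biclique is maximal. This covers all trees, all planar graphs and all graphs of bounded degree, of any cardinality.

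Both results reduce to structures of finite tree-width. There we build a new unary predicate along an infinite sequence of small separators. When no element is algebraic, every finite stage of the construction has many disjoint copies. This lets us read off the theory of the expansion from that of the original structure, although the construction itself is not effective.
\end{abstract}

\section{Introduction}

An infinite structure $M$ is \emph{maximal} for a logic $L$ if the $L$-theory of $M$ is decidable, while every expansion of $M$ by a relation that is not $L$-definable in $M$ has an undecidable $L$-theory. We consider \emph{monadic second-order logic} (MSO), which quantifies over sets of elements, and \emph{guarded second-order logic} (GSO)~\cite{GHO}, which also quantifies over subsets of the relations of $M$. On graphs, these are the logics MSO$_1$ and MSO$_2$.

For example, $(\N,<)$ has a decidable MSO theory by B\"uchi's theorem~\cite{Buchi}. It is not maximal, because the theory stays decidable after adding the set of factorials, as shown by Elgot and Rabin~\cite{ER}. In the same paper they asked whether a decidable theory can always be enlarged in this way.

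\begin{question}[\cite{ER}]\label{q:ER}
Is there a maximal decidable structure?
\end{question}

The question was posed for first-order logic, where partial results were obtained in~\cite{Sop88,BC09,Sop19}, and it has since been studied for monadic logics as well. Soprunov~\cite{Sop88} proved that no countable structure is maximal for \emph{weak} MSO, which quantifies over finite sets only. For full MSO, B\`es and Rabinovich proved that a labelled linear order is not maximal if it contains an interval of type $\omega$ or $-\omega$~\cite{BR11}, or if it is countable~\cite{BR12}. To our knowledge, the question was open for MSO and for GSO even among labelled trees.

Two obstacles stand in the way. First, it does not suffice to name an element. B\`es and C\'egielski~\cite{BC08} found a structure with a decidable MSO theory all of whose expansions by a constant are undecidable, and this happens already for labelled two-way infinite paths. In such a structure the new predicate must not single out any element. Second, unlike weak MSO, full MSO cannot express finiteness in general. An algorithm may therefore have to describe the new predicate on a definable family without ever learning whether that family is infinite.

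We answer Question~\ref{q:ER} for guarded second-order logic.

\begin{theorem}\label{thm:gso}
No infinite structure is maximal for GSO.
\end{theorem}

For MSO we obtain the same answer for all \emph{weakly sparse} structures, that is, those whose Gaifman graph excludes some biclique $K_{t,t}$ as a subgraph.

\begin{theorem}\label{thm:mso}
No infinite weakly sparse structure is maximal for MSO.
\end{theorem}

In particular, no labelled tree, planar graph, graph of bounded degree, or graph excluding a finite minor is maximal for MSO. In both theorems the structure may have any cardinality, and the added relation is unary. By known results, both follow from the next statement, which is the core of the paper.

\begin{theorem}\label{thm:tw}
Let $M$ be an infinite structure of finite tree-width with a decidable MSO theory. Then there is a set $P$ of elements that is not MSO-definable in $M$, such that $(M,P)$ has a decidable MSO theory.
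\end{theorem}

We call such a set $P$ a \emph{witness}. The proof of Theorem~\ref{thm:tw} begins by inspecting the \emph{algebraic} vertices, those lying in a finite definable set. This leaves three cases; see Figure~\ref{fig:overview}.

In the first case, deleting finitely many definable vertices leaves infinitely many components. We take for $P$ a union of components. A priority rule makes sure that each large definable family of components is split by $P$, with a computable meaning of ``large''. This removes the need to recognize infinite families.

In the second case, all vertices are definable and every finite set leaves finitely many components. Here finiteness is expressible. We construct $P$ by an effective forcing argument, as Soprunov did for weak MSO. To handle quantifiers over infinite sets, we force along a sequence of separators of bounded size.

The main case is that of a connected structure with no algebraic vertices. It includes the recurrent $\mathbb Z$-words of~\cite{BR11}, and we follow that paper in choosing a predicate that displays every available pattern infinitely often. Our \emph{Exhaustion Lemma} covers the structure by an increasing sequence of sets, each having many disjoint copies. Each formula about $P$ is decided at some stage of this sequence. Copying that stage gives a certificate for the formula that is expressible in MSO without parameters. Finite tree-width implies that two certificates never contradict each other, so the certified formulas are exactly the theory of $(M,P)$.

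\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,box/.style={draw,align=center,font=\small,minimum height=9mm}]
\node[box,text width=20mm] (a) at (0,0) {decidable theory};
\node[box,text width=20mm] (b) at (3.5,0) {finite\\tree-width};
\node[box,text width=36mm] (c) at (8.2,1.2) {infinitely many components};
\node[box,text width=36mm] (d) at (8.2,0) {all vertices definable};
\node[box,text width=36mm] (e) at (8.2,-1.2) {no algebraic vertices};
\node[box,text width=16mm] (f) at (12.8,0) {witness};
\draw[->] (a)--node[above,font=\small]{\S\ref{sec:main}}(b);
\draw[->] (b)--(c.west);
\draw[->] (b)--node[above,font=\small,pos=.65]{\S\ref{sec:alg}}(d.west);
\draw[->] (b)--(e.west);
\draw[->] (c.east)--node[above,font=\small]{\S\ref{sec:star}}(f);
\draw[->] (d.east)--node[above,font=\small,pos=.35]{\S\ref{sec:def}}(f);
\draw[->] (e.east)--node[below,font=\small]{\S\ref{sec:noalg}}(f);
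\end{tikzpicture}
\caption{The structure of the proof.}\label{fig:overview}
\end{figure}

We do not settle Question~\ref{q:ER} for MSO on dense structures, and we do not address first-order logic. For dense graphs, decidability of the MSO theory is conjectured to imply finite clique-width~\cite{Seese,CO}. This suggests the following next step.

\begin{question}
Does Theorem~\ref{thm:tw} hold for graphs of finite clique-width?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures.}
Signatures are finite and relational. Throughout, $M$ is a structure with universe $V$ and Gaifman graph $G$, in which two distinct vertices are adjacent if they occur together in a tuple of some relation. A set is \emph{connected} if it is non-empty and induces a connected subgraph of $G$. We identify components with their vertex sets. We write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. Two sets \emph{touch} if they intersect or are joined by an edge. Sets $X$ and $p$ \emph{agree on} $W$ if $X\cap W=p\cap W$.

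Unless stated otherwise, formulas and theories are those of MSO, and \emph{definable} means definable without parameters. We regard the theory of $(M,P)$ as the set of formulas $\phi(X)$ satisfied by $P$ in $M$.

\paragraph{Tree-width.}
The structure $M$ has \emph{finite tree-width} if $G$ has a tree-decomposition whose bags have at most $w$ vertices, for some $w\in\N$. Until Section~\ref{sec:main} we assume that $M$ is infinite and has a decidable theory, and we fix such a decomposition, with tree $T$.

A \emph{hull} is the union of the bags of a finite subtree $T'$ of $T$. Every finite set lies in a hull. If $F$ is the hull of $T'$ and $C$ is a component of $G-F$, then the nodes whose bags meet $C$ lie in one component of $T-T'$. Hence $N(C)$ is contained in a single bag, and $|N(C)|\le w$.

\begin{lemma}\label{lem:cross}
There are no two families, each of $w+1$ pairwise disjoint connected sets, such that every member of the first touches every member of the second.
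\end{lemma}
\begin{proof}
Suppose $(Y_i)$ and $(Z_j)$ are such families. The sets $Y_i\cup Z_j$ are connected and pairwise touch. By the Helly property of subtrees, some bag meets all of them. But a bag misses some $Y_i$ and some $Z_j$.
\end{proof}

\paragraph{Nests and necklaces.}
A \emph{region} is a connected set $U$ with $1\le |N(U)|\le w$. Each region comes with a tuple of length $w$ that lists $N(U)$, possibly with repetitions. A \emph{nest} is a sequence of regions $U_1\supseteq U_2\supseteq\cdots$ with empty intersection.

An \emph{induced ray} is a set $R$ that induces a one-way infinite path in $G$. A \emph{necklace} is a pair $(R,D)$ such that $R$ is an induced ray, $R\cap D$ is infinite, and each component of $G[D]$ meets $R$ in a finite non-empty set. These components are the \emph{beads}, and there are infinitely many of them.

Being an induced ray is expressible in MSO. So is finiteness of a subset of $R$: it means being contained in a proper connected subset of $R$ that contains the first vertex. Thus MSO can say that $(R,D)$ is a necklace. It can also say that $X$ and $p$ agree on infinitely many beads, by saying that the union of these beads has infinite intersection with $R$. The following lemma is proved in Appendix~\ref{app:nest}.

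\begin{lemma}\label{lem:nest}
Let $U_1\supseteq U_2\supseteq\cdots$ be a nest.
\begin{enumerate}[label=(\alph*)]
\item Some induced ray has a tail in every $U_j$.
\item There is a necklace whose beads lie in $U_1$, such that each bead contains some $U_j\setminus U_{j+1}$, each bead is disjoint from some $U_j$, and each $U_j$ contains all but finitely many beads.
\end{enumerate}
\end{lemma}

\paragraph{Composition.}
The \emph{$m$-type} of a structure, possibly with named vertices and sets, is the set of sentences of quantifier rank at most $m$ that it satisfies. There are finitely many $m$-types, each described by a single sentence. To \emph{glue} structures, we take their disjoint union, identify prescribed named vertices, and take the unions of their relations. A \emph{block} is a structure with a left and a right tuple of $w$ named vertices. Blocks are \emph{concatenated} by gluing the right tuple of each block to the left tuple of the next. We use the composition theorem of Feferman, Vaught and Shelah in the following standard forms.

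\begin{theorem}[\cite{Shelah}; see also \cite{BCL,Mak}]\label{thm:comp}
Fix $m\in\N$.
\begin{enumerate}[label=(\alph*)]
\item If a family of structures is glued along a common tuple, then the $m$-type of the result is computable from the number of members of each $m$-type, counted up to a threshold $t$. The threshold is computable from $m$ and the signature, including the names.
\item The $m$-type of a finite or infinite concatenation $B_1B_2\cdots$ of blocks depends only on the sequence of their $m$-types. Thus the $m$-types of blocks form a finite semigroup, with an infinite product that is invariant under regrouping. The types $se$ and $e^\omega=eee\cdots$ are computable from $s$ and $e$.
\end{enumerate}
\end{theorem}

Let $U\supseteq U'$ be regions and $X\subseteq V$. With $m$ understood, we write $[U,U']_X$ for the $m$-type of the block induced by $(U\cup N(U))\setminus U'$, with the tuples listing $N(U)$ and $N(U')$, and with the predicate $X\cap(U\setminus U')$. We write $[U]_X$ for the $m$-type of the structure induced by $U\cup N(U)$, with the tuple listing $N(U)$ and the predicate $X\cap U$. Each tuple of a relation is a clique of $G$, so
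\[
[U,U']_X\,[U',U'']_X=[U,U'']_X
\qquad\text{and}\qquad
[U_1]_X=[U_1,U_2]_X\,[U_2,U_3]_X\cdots
\]
for all regions $U\supseteq U'\supseteq U''$ and every nest $(U_j)$.

\section{Algebraic vertices}\label{sec:alg}

A vertex or a set is \emph{algebraic} if it satisfies a formula that has only finitely many solutions.

Let $X$ be an algebraic set. Among the formulas it satisfies, choose $\theta$ with the fewest solutions. Then $X$ satisfies $\phi$ if and only if all solutions of $\theta$ do, so the theory of $(M,X)$ is decidable. If $X$ is not definable, it is therefore a witness. In proving Theorem~\ref{thm:tw} we may thus assume:
\begin{equation}\tag{$\star$}\label{star}
\text{every algebraic set, and hence every algebraic vertex, is definable.}
\end{equation}

Non-algebraic vertices can be moved, by a version of Neumann's separation lemma~\cite{Neumann}.

\begin{lemma}\label{lem:neumann}
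Let $\bar a$ be a tuple of non-algebraic vertices that satisfies $\psi(\bar x)$. Then for every finite set $Y$, some solution of $\psi$ is disjoint from $Y$.
\end{lemma}
\begin{proof}
Otherwise some finite set meets all solutions. Let $h$ be the least size of such a set. There are at most $|\bar a|^h$ such sets of size $h$: each arises from the empty set by $h$ times adding an entry of the first solution not yet met, in a fixed well-order of the solutions. Their union is finite and definable, and it contains an entry of $\bar a$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tri}
Assume \eqref{star}. Then at least one of the following holds.
\begin{enumerate}
\item For some finite set $S$ of definable vertices, $G-S$ has infinitely many components.
\item Every vertex is definable, and $G-S$ has finitely many components for every finite $S$.
\item There is an infinite definable connected set $C$ that contains no algebraic vertex, such that $N(C)$ is a finite set of definable vertices.
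\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the first two statements fail. Then some vertex is not definable. Let $C$ be a component of the graph obtained by deleting all definable vertices. It contains no algebraic vertex, and all vertices of $N(C)$ are definable.

Suppose $N(C)$ contains $w+1$ vertices. Some finite connected subset of $C$ contains a neighbor of each of them. As these vertices are definable, Lemma~\ref{lem:neumann} gives $w+1$ pairwise disjoint connected sets with the same property. This contradicts Lemma~\ref{lem:cross}.

So $N(C)$ is finite. Since the first statement fails, $C$ is one of finitely many components of $G-N(C)$. Hence $C$ is algebraic, and so definable. It is infinite, as its vertices are not algebraic.
\end{proof}

\section{Splitting infinitely many components}\label{sec:star}

We start with the first case of Lemma~\ref{lem:tri}.

\begin{proposition}\label{prop:star}
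Assume \eqref{star}, and let $S$ be a finite set of definable vertices such that $G-S$ has infinitely many components. Then $M$ has a witness.
\end{proposition}
\begin{proof}
For a formula $\psi(Z)$, let $\mathcal C_\psi$ be the set of components of $G-S$ that satisfy $\psi$. We color each component $0$ or $1$, and let $P$ be the union of those colored $1$.

Fix a computable sequence $(\psi_j,b_j)_{j\ge1}$ in which every pair consisting of a formula and a color occurs infinitely often. The definable components can be enumerated effectively and without repetition, each given by a formula defining it. We color them in this order. A component $C$ receives the color $b_j$, where $j$ is the least index not yet \emph{served} with $C\in\mathcal C_{\psi_j}$, and $j$ then becomes served. Once $j$ members of $\mathcal C_{\psi_j}$ have been colored, the index $j$ is served. Indeed, otherwise they would have served $j$ distinct smaller indices.

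We color the non-definable components so that whenever $\mathcal C_\psi$ contains infinitely many of them, it contains infinitely many of each color. This is possible because there are countably many formulas. This part of the coloring need not be effective.

\begin{claim}\label{cl:split}
Let $j$ be the position of the $t$th occurrence of $(\psi,b)$ in the sequence. If $|\mathcal C_\psi|\ge j$, then at least $t$ members of $\mathcal C_\psi$ have color $b$.
\end{claim}
\begin{proof}
If at least $j$ members are definable, then the first $t$ occurrences of $(\psi,b)$ all get served, by distinct members. Otherwise some member is not definable, so $\mathcal C_\psi$ is infinite by \eqref{star}. It then has infinitely many non-definable members, and infinitely many of them have color $b$.
\end{proof}

We can now decide, given $\psi$, $b$ and $t$, whether at least $t$ members of $\mathcal C_\psi$ have color $b$. Compute $j$ as in the claim and ask the theory of $M$ whether $|\mathcal C_\psi|\ge j$. If so, the answer is yes. If not, determine $|\mathcal C_\psi|$. All members are definable by \eqref{star}, so we can run the enumeration until all of them have been colored.

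The structure $(M,P)$ is glued along $S$ from the structures induced by the sets $C\cup S$. The $m$-type of each of these is computable from the color of $C$ and its $m$-type without $P$. By Theorem~\ref{thm:comp}(a), the theory of $(M,P)$ is decidable.

Finally, by Claim~\ref{cl:split}, every infinite $\mathcal C_\psi$ has infinitely many members of each color. In particular, infinitely many components lie in $P$. If $P$ were definable, they would form an infinite $\mathcal C_\psi$ with no member of color $0$.
\end{proof}

\section{Expanding pointwise definable structures}\label{sec:def}

In this section we treat the second case of Lemma~\ref{lem:tri}.

\begin{proposition}\label{prop:def}
Suppose that every vertex is definable and that $G-S$ has finitely many components for every finite $S$. Then $M$ has a witness.
\end{proposition}

We keep these assumptions throughout the section. They imply that $V$ is countable. We name vertices by formulas defining them, and so can enumerate $V$ effectively.

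\begin{lemma}\label{lem:finite}
A set $X$ is infinite if and only if there is an induced ray $R$ such that every region containing a tail of $R$ meets $X$. In particular, finiteness is definable.
\end{lemma}
\begin{proof}
Let $X$ be finite and let $R$ be an induced ray. Take a hull $F$ containing $X$ and the first vertex of $R$. The component of $G-F$ containing a tail of $R$ is a region that avoids $X$.

Let $X$ be infinite, and take hulls $F_1\subseteq F_2\subseteq\cdots$ with union $V$. Each $G-F_n$ has finitely many components, so we can choose components $U_1\supseteq U_2\supseteq\cdots$ of these graphs that each meet $X$ in an infinite set. After discarding finitely many terms, they form a nest. Let $R$ be the ray from Lemma~\ref{lem:nest}(a), and let $U$ be a region containing a tail of $R$. For large $n$, the connected set $U_n$ meets $U$ and avoids $N(U)$. Hence $U_n\subseteq U$, and $U$ meets $X$.
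\end{proof}

A \emph{condition} is a pair $c=(U_c,p_c)$, where $U_c$ is an infinite region and $p_c$ is a finite subset of $V\setminus U_c$. A condition $d$ \emph{extends} $c$ if $U_d\subseteq U_c$ and $p_d\setminus U_c=p_c$. A condition is specified by finitely many vertices: the tuple listing $N(U_c)$, one vertex of $U_c$, and the elements of $p_c$. Hence we can enumerate the conditions and decide any MSO statement about given ones. By Lemma~\ref{lem:finite}, such statements may quantify over conditions.

Let $c$ be a condition, $u\in U_c$ and $v\in V$. Take a hull $F\supseteq N(U_c)\cup\{u,v\}$. Then $U_c\setminus F$ is a finite union of components of $G-F$, one of which is an infinite region $U$. So $c$ has the two extensions
\begin{equation}\label{eq:ext}
(U,p_c)\quad\text{and}\quad (U,p_c\cup\{u\}),\qquad\text{where } u,v\notin U.
\end{equation}
The same argument, applied to an infinite component of $G$, shows that conditions exist. We fix one, $c_0$, and from now on consider only extensions of $c_0$.

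Fix $m$. If $d$ extends $c$, put $b(c,d):=[U_c,U_d]_{p_d}$. Then $b(c,d)\,b(d,d')=b(c,d')$ whenever $d'$ extends $d$.

\begin{definition}
Let $s$ and $e$ be $m$-types of blocks.
\begin{itemize}
\item For an extension $d$ of $c$, the type $e$ \emph{persists} for $(c,d)$ if every extension of $d$ has an extension $d'$ with $b(c,d')=e$.
\item A condition $c$ is an \emph{$(s,e)$-marker} if $b(c_0,c)=s$ and $e$ persists for $(c,d)$ for some $d$.
\item A condition \emph{secures} $(s,e)$ if each of its extensions has an extension that is an $(s,e)$-marker.
\end{itemize}
\end{definition}

All three notions are expressible in MSO, by formulas computable from $m$, $s$ and $e$.

\begin{lemma}\label{lem:secure}
Every condition has an extension that secures a pair $(s,e)$ with $e$ idempotent.
\end{lemma}
\begin{proof}
Suppose some condition has no such extension. Treating the finitely many pairs one after another, we extend it to a condition $d_1$ none of whose extensions is an $(s,e)$-marker with $e$ idempotent.

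Given $d_i$, choose an extension $d_{i+1}$ for which the set $\{b(d_i,d'): d'\text{ extends }d_{i+1}\}$ is inclusion-minimal. By minimality, each member of this set persists for $(d_i,d_{i+1})$. By Ramsey's theorem there are $i<j<l$ with $b(d_i,d_j)=b(d_j,d_l)=b(d_i,d_l)=:e$. Then $e$ is idempotent and persists for $(d_i,d_{i+1})$. So $d_i$ is a $(b(c_0,d_i),e)$-marker, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
We compute a sequence $c_0,c_1,\ldots$ of conditions, each extending the previous one. Stage $m$ appends finitely many conditions, as follows.
\begin{enumerate}
\item Using \eqref{eq:ext}, remove the $m$th vertex from the region. Also make $p_c$ disagree with the $m$th formula $\psi(x)$ at some vertex outside the region.
\item Extend to a condition securing a pair $(s_m,e_m)$ of $m$-types with $e_m$ idempotent.
\item For each $k\le m$, extend to an $(s_k,e_k)$-marker $c$ and record it. Then extend to a condition $d$ such that $e_k$ persists for $(c,d)$.
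\item For each marker $c$ recorded so far, say for $(s_k,e_k)$, extend to a condition $d$ with $b(c,d)=e_k$.
\end{enumerate}
The required extensions exist by Lemma~\ref{lem:secure} and the definitions, and we find them by exhaustive search. Let $P:=\bigcup_i p_{c_i}$. By the first step, the regions $U_{c_i}$ form a nest and $P$ is not definable.

Fix $m$ and write $(s,e)=(s_m,e_m)$. We show that $[U_{c_0}]_P=se^\omega$. Infinitely many conditions are recorded as $(s,e)$-markers. By Ramsey's theorem there are an infinite set $I$ of their indices and an idempotent $f$ such that $b(c_i,c_j)=f$ for all $i<j$ in $I$. Hence $[U_{c_0}]_P=sf^\omega$. By the fourth step, there are $i<i'<j<i''$ with $i,i',i''\in I$ and $b(c_i,c_j)=e$. Then $e=f\,b(c_{i'},c_j)$ and $f=e\,b(c_j,c_{i''})$. As $e$ and $f$ are idempotent, we get $fe=e$ and $ef=f$, and so
\[
e^\omega=(fe)^\omega=f(ef)^\omega=f^\omega .
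\]
Thus $[U_{c_0}]_P=se^\omega$ is computable from $m$. So is the $m$-type of the structure induced by $V\setminus U_{c_0}$, with the predicate $p_{c_0}$ and the tuple listing $N(U_{c_0})$. Gluing the two gives the $m$-type of $(M,P)$.
\end{proof}

\section{Expanding structures without algebraic vertices}\label{sec:noalg}

The third case of Lemma~\ref{lem:tri} will be reduced to the following statement.

\begin{proposition}\label{prop:noalg}
Suppose that $G$ is connected and no vertex is algebraic. Then for every countable family $\mathcal D$ of subsets of $V$, there is a set $P\notin\mathcal D$ such that $(M,P)$ has a decidable theory.
\end{proposition}

We keep these assumptions in this section and the next. We first describe the theory that $(M,P)$ is going to have, and only then construct $P$.

\subsection{Certificates}

The next definition is modeled on the classical description of comeager sets by agreement on infinitely many finite intervals; see~\cite{Talagrand}.

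\begin{definition}
A set $W$ is a \emph{base} for a formula $\phi(X)$ if there are a set $p$ and at most two necklaces with the following property. Every set $X$ that agrees with $p$ on $W$, and on infinitely many beads of each necklace, satisfies $\phi$.
\end{definition}

Every superset of a base is a base. Being a base for $\phi$ is expressed by a formula computable from $\phi$.

By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, we can fix $L\in\N$ such that every $K_{w+1,w+1}$-free bipartite graph with $L$ vertices on each side has fewer than $L^2-4wL$ edges. We call $\phi$ \emph{certified} if it has $L$ pairwise disjoint connected bases. This is expressed by a sentence computable from $\phi$, so the set of certified formulas is decidable.

\begin{lemma}\label{lem:consistent}
The formulas $\phi$ and $\neg\phi$ are not both certified.
\end{lemma}
\begin{proof}
Let $W_1,\ldots,W_L$ and $W'_1,\ldots,W'_L$ be families of pairwise disjoint connected bases for $\phi$ and $\neg\phi$, respectively. Fix sets $p_i$, $p'_j$ and necklaces showing that they are bases. Call a pair $(i,j)$ \emph{bad} if $W_i$ meets $W'_j$, or if one of these two sets meets all but finitely many beads of a necklace of the other.

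By Lemma~\ref{lem:cross} and the choice of $L$, fewer than $L^2-4wL$ pairs are bad for the first reason. The same lemma shows that, for a fixed necklace, at most $w$ members of one family meet all but finitely many beads. There are at most $4L$ necklaces, so at most $4wL$ pairs are bad for the second reason. Hence some pair $(i,j)$ is not bad.

From each necklace of $W_i$, keep infinitely many beads that avoid $W'_j$. From each necklace of $W'_j$, keep infinitely many beads that avoid $W_i$. We thin out further, so that the beads kept for $W_i$ are disjoint from those kept for $W'_j$. Let $Y_1,Y_2,\ldots$ and $Z_1,Z_2,\ldots$ be the kept beads of one necklace from each side. Color each pair $a<b$ according to whether $Y_a$ meets $Z_b$ and whether $Y_b$ meets $Z_a$. On an infinite homogeneous set neither happens, by Lemma~\ref{lem:cross}. Split this set into two infinite parts, and keep the $Y_a$ from one part and the $Z_b$ from the other. Do this for each of the at most four pairs of necklaces.

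The union of $W_i$ and its kept beads is now disjoint from the union of $W'_j$ and its kept beads. A set $X$ that agrees with $p_i$ on the former and with $p'_j$ on the latter satisfies both $\phi$ and $\neg\phi$, which is absurd.
\end{proof}

\subsection{Deciding a formula}

A set is \emph{$m$-abundant} if it is contained in a set $B$ such that $(M,B)$ has the same $m$-type as $(M,B')$ for infinitely many pairwise disjoint connected sets $B'$. It is \emph{abundant} if it is $m$-abundant for all $m$. Since being a base is definable and passes to supersets,
\begin{equation}\label{eq:abundant}
\text{every formula that has an abundant base is certified.}
\end{equation}
The following lemma provides abundant sets. We prove it in Section~\ref{sec:exhaust}.

\begin{lemma}[Exhaustion Lemma]\label{lem:exhaust}
There are a finite set $F$, a set $\mathcal N$ of at most two nests, and a sequence $Q_1,Q_2,\ldots$ that is empty or infinite, such that:
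\begin{enumerate}
\item the first regions of the nests and the sets $Q_l$ are pairwise distinct components of $G-F$, and there is at least one nest or one set $Q_l$;
\item for every $j\ge1$, the following set is abundant:
\[
A_j:=V\setminus\Bigl(\bigcup_{(U_i)\in\mathcal N}U_j\ \cup\ \bigcup_{l\ge j}Q_l\Bigr).
\]
\end{enumerate}
\end{lemma}

Fix these objects. The sets $A_1\subseteq A_2\subseteq\cdots$ are proper subsets of $V$, they contain $F$, and their union is $V$. To control a predicate inside a nest we use a fact about finite semigroups.

\begin{lemma}\label{lem:ideal}
Let $E$ be a subsemigroup of the semigroup of $m$-types of blocks, and let $z$ be an idempotent in the minimal ideal of $E$. If $e_1,e_2,\ldots\in E$, where $e_1=z$ and infinitely many terms equal $z$, then $e_1e_2\cdots=z^\omega$.
\end{lemma}
\begin{proof}
The set $zEz$ is a finite group with identity $z$; see~\cite{PP}. Replace each occurrence of $z$ but the first by $zz$. The product then regroups as $g_1g_2\cdots$ with all $g_i\in zEz$. Some value $g$ is taken by infinitely many partial products $g_1\cdots g_n$. The factors between these partial products equal $z$, so the whole product is $gz^\omega$. Choose $r\ge1$ with $g^r=z$. Then $gz^\omega=g(g^r)^\omega=(g^r)^\omega=z^\omega$.
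\end{proof}

\begin{lemma}\label{lem:decide}
Let $j\ge1$, let $p\subseteq A_j$, and let $\phi(X)$ be a formula. There are $j'\ge j$, a set $q$ with $q\cap A_j=p$, and at most two necklaces, such that:
\begin{enumerate}[label=(\alph*)]
\item $\phi$ has the same truth value on all sets $X$ that agree with $q$ on $A_{j'}$ and on infinitely many beads of each necklace;
\item each bead is contained in some $A_i$, and each $A_i$ meets only finitely many beads.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the quantifier rank of $\phi$. We define $q$ to be $p$ on $A_j$, and empty wherever it is not specified below.

\emph{The nests.} Let $(U_i)\in\mathcal N$. By Ramsey's theorem there are indices $j\le i_1<i_2<\cdots$ such that the set
\[
E:=\{[U_{i_a},U_{i_b}]_X: X\subseteq V\}
\]
is the same for all $a<b$. The type $[U_{i_a},U_{i_b}]_X$ depends only on $X\cap(U_{i_a}\setminus U_{i_b})$. Considering three indices thus shows that $EE=E$. Let $z$ be an idempotent in the minimal ideal of the finite semigroup $E$. Define $q$ on $U_{i_1}$ so that $[U_{i_a},U_{i_{a+1}}]_q=z$ for all $a$. Take the necklace that Lemma~\ref{lem:nest}(b) gives for the nest $(U_{i_a})_{a\ge1}$. It satisfies (b).

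Suppose $X$ agrees with $q$ on $U_1\setminus U_{i_2}$ and on infinitely many beads. Then $[U_{i_a},U_{i_{a+1}}]_X=z$ for $a=1$ and for infinitely many other $a$. By Lemma~\ref{lem:ideal},
\[
[U_1]_X=[U_1,U_{i_1}]_q\,z^\omega,
\]
which does not depend on $X$.

\emph{The components $Q_l$.} Consider the $m$-types of the structures induced by $Q_l\cup F$, with $F$ named and with an arbitrary subset of $Q_l$ as the predicate. Call such a type \emph{recurrent} if it can be obtained for infinitely many $l$. Choose $l_0\ge j$ such that only recurrent types can be obtained for $l\ge l_0$. Let $t$ be the threshold from Theorem~\ref{thm:comp}(a). Define $q$ on finitely many sets $Q_l$ with $l\ge l_0$ so that each recurrent type occurs at least $t$ times.

\emph{Gluing.} Let $j'$ exceed $j$, $l_0$, all indices $l$ just used, and the index $i_2$ of each nest. Let $X$ be as in (a). Counted up to $t$, the number of sets $Q_l$ of each type does not depend on $X$. Neither does $[U_1]_X$, for either nest. All vertices outside the nests and the sets $Q_l$ lie in $A_1$, where $X$ agrees with $q$. These parts are glued along subsets of $F$. By Theorem~\ref{thm:comp}(a), the $m$-type of $(M,X)$ does not depend on $X$.
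\end{proof}

\subsection{Constructing the predicate}

\begin{proof}[Proof of Proposition~\ref{prop:noalg}]
Enumerate the formulas as $\phi_1,\phi_2,\ldots$, and enumerate $\mathcal D$. We construct $P$ in stages. At any moment, $P$ has been defined exactly on some set $A_j$. Initially $j=1$ and $P\cap A_1=\emptyset$. Stage $n$ has three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:decide} to $\phi_n$ and the part of $P$ defined so far. Let $P$ agree with the resulting set $q$ on $A_{j'}$. Record the resulting necklaces, together with $q$.
\item For each recorded necklace in turn, choose a bead disjoint from the current set $A_j$. Increase $j$ until $A_j$ contains the bead, and let $P$ agree on it with the set recorded for this necklace. This is possible by Lemma~\ref{lem:decide}(b).
\item Increase $j$ until $A_j$ gains a vertex. At this vertex, let $P$ differ from the $n$th member of $\mathcal D$, if there is one.
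\end{enumerate}
Other vertices added to $A_j$ are kept out of $P$. In the limit, $P$ is defined on all of $V$, and $P\notin\mathcal D$.

Fix $n$, and let $j'$ and $q$ be as chosen in stage $n$. The set $P$ agrees with $q$ on $A_{j'}$ and on infinitely many beads of each necklace from that stage. Let $\psi\in\{\phi_n,\neg\phi_n\}$ be the formula satisfied by $P$. By Lemma~\ref{lem:decide}(a), the set $A_{j'}$ is a base for $\psi$. It is abundant, so $\psi$ is certified by \eqref{eq:abundant}.

Thus every formula satisfied by $P$ is certified. By Lemma~\ref{lem:consistent}, no other formula is. Hence the theory of $(M,P)$ is the set of certified formulas, which is decidable.
\end{proof}

\section{Proof of the Exhaustion Lemma}\label{sec:exhaust}

We first show that a finite set has at most two sides that resist copying. The argument resembles the one used to count the ends of a group~\cite{Hopf}, with Lemma~\ref{lem:neumann} in place of translations.

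\begin{lemma}\label{lem:two}
For every finite set $F$ and every $m$, there are components $C,C'$ of $G-F$, possibly equal, such that $V\setminus(C\cup C')$ is $m$-abundant.
\end{lemma}
\begin{proof}
Enlarging $F$ only shrinks the components, so we may assume that $F$ is connected. List it as a tuple $\bar a$. For each $m$-type $\tau$, let $\chi_\tau(\bar x)$ say that $G-\bar x$ has components $C,C'$ such that $(M,V\setminus(C\cup C'))$ has type $\tau$. Call a tuple a \emph{copy} if it lists a connected set and satisfies the same formulas $\chi_\tau$ as $\bar a$. By Lemma~\ref{lem:neumann} there are copies $F_1,F_2,\ldots$, each disjoint from some finite connected set that contains all the earlier ones.

\begin{claim}
There is an infinite set $I$ such that, for each $i\in I$, the sets $F_j$ with $j\in I\setminus\{i\}$ lie in at most two components of $G-F_i$.
\end{claim}
\begin{proof}
Suppose that, for some $h$, the other copies lie in infinitely many components of $G-F_h$. Keep one copy from each of these components. If $F_i$ is kept, then $F_h$ and the components containing the other kept copies form a connected set disjoint from $F_i$, because $G$ is connected. So the other kept copies lie in a single component of $G-F_i$.

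Otherwise, we choose the members of $I$ in increasing order. After choosing $i$, we keep only infinitely many later indices whose copies lie in one component of $G-F_i$. The earlier copies also lie in one component, by the choice of $F_i$.
\end{proof}

For $i\in I$, let $B_i$ be the complement of the union of the one or two components given by the claim. This set consists of $F_i$ and the remaining components of $G-F_i$, so it is connected. Let $j\in I\setminus\{i\}$. The connected set $B_j$ avoids $F_i$ and contains $F_j$. It therefore lies in the component of $G-F_i$ containing $F_j$, and is disjoint from $B_i$.

Infinitely many of the structures $(M,B_i)$ have the same $m$-type $\tau$. The corresponding copies satisfy $\chi_\tau$. Hence $\bar a$ satisfies $\chi_\tau$, which gives the required components.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exhaust}]
We choose finite subtrees $T_1\subseteq T_2\subseteq\cdots$ of $T$, with hulls $F_1\subseteq F_2\subseteq\cdots$, where $F_1\ne\emptyset$. Given $T_n$, take components $C_n,C'_n$ of $G-F_n$ such that $V\setminus(C_n\cup C'_n)$ is $n$-abundant, using Lemma~\ref{lem:two}. The nodes whose bags meet $C_n$ lie in one component of $T-T_n$, and likewise for $C'_n$. To obtain $T_{n+1}$, add to $T_n$ its neighbors in these components.

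For $n\ge i$, let $C_{n,i}$ be the component of $G-F_i$ that contains $C_n$. By a diagonal argument, there is an infinite set $I$ such that, for every $i$, the sequence $(C_{n,i})_{n\in I}$ is eventually constant or eventually injective. We also require this for the sets $C'_n$. From now on, $n$ ranges over $I$.

Say that $(C_n)$ \emph{converges} if $(C_{n,i})_n$ is eventually constant for every $i$, and denote its eventual value by $U_i$. Otherwise $(C_{n,i})_n$ is eventually injective for some $i$, and hence for all larger $i$. We use the same terminology for $(C'_n)$.

\begin{claim}
If $(C_n)$ converges, then $(U_i)$ is a nest.
\end{claim}
\begin{proof}
The sets $U_i$ are decreasing. They are regions, since $F_i$ is a non-empty hull and $G$ is connected. Suppose a vertex lies in all of them, and let $x$ be a node whose bag contains it. Then $x$ lies in no $T_i$. Fix $i$, and let $y$ be the first node outside $T_i$ on the path from $T_i$ to $x$. Take $n\ge i$ with $C_n\subseteq U_i$. If $y\notin T_n$, then the component of $T-T_i$ containing $x$ is also a component of $T-T_n$, and it contains the nodes whose bags meet $C_n$. So $y\in T_{n+1}$ in any case. Thus the distance from $T_i$ to $x$ decreases infinitely often as $i$ grows, which is impossible.
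\end{proof}

If both sequences converge, then their nests either coincide or have distinct $i$th regions for all large $i$. Choose $i$ so large that distinct nests have distinct $i$th regions, and that each non-convergent sequence is eventually injective at level $i$. Put $F:=F_i$. Let $\mathcal N$ consist of the nests of the convergent sequences, each started at its $i$th region. Let $Q_1,Q_2,\ldots$ list the components of $G-F$ that contain a term of a non-convergent sequence with index $n\ge i$, leaving out the first regions of the nests. This list is empty or infinite, and the first assertion of the lemma holds.

Fix $j$. For all large $n\in I$, the set $C_n$ lies in the $j$th region of a nest or in some $Q_l$ with $l\ge j$, and so does $C'_n$. Hence $A_j\subseteq V\setminus(C_n\cup C'_n)$. So $A_j$ is $n$-abundant for arbitrarily large $n$, and therefore abundant.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

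\begin{proof}[Proof of Theorem~\ref{thm:tw}]
As explained in Section~\ref{sec:alg}, we may assume \eqref{star}. Propositions~\ref{prop:star} and~\ref{prop:def} handle the first two cases of Lemma~\ref{lem:tri}. In the third case, let $C$ be the set it provides, and put $S:=N(C)$.

Define a structure $M'$ on $C$ as follows. For each relation of $M$ and each way of filling some, but not all, of its positions with vertices of $S$, include the resulting relation on $C$. The Gaifman graph of $M'$ is $G[C]$, which is infinite, connected and of finite tree-width. As $C$ and the vertices of $S$ are definable, formulas about $M'$ translate effectively into formulas about $M$. So $M'$ has a decidable theory and no algebraic vertex.

Apply Proposition~\ref{prop:noalg} to $M'$, with $\mathcal D$ the family of subsets of $C$ that are definable in $M$. We obtain a set $P\subseteq C$, not definable in $M$, such that $(M',P)$ has a decidable theory. The substructure of $(M,P)$ induced by $C\cup S$, with $S$ named, is obtained from $(M',P)$ by adding finitely many named vertices whose relations to $C$ are recorded in $M'$. Its theory is therefore decidable. So is the theory of the substructure induced by $V\setminus C$, with $S$ named. By Theorem~\ref{thm:comp}(a), the theory of $(M,P)$ is decidable.
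\end{proof}

We now drop the standing assumptions on $M$. A structure is \emph{$k$-sparse} if every finite set $Y$ of its elements contains at most $k|Y|$ tuples of its relations. A structure is $k$-sparse for some $k$ whenever the finite subgraphs of its Gaifman graph have bounded average degree, and in particular whenever it has finite tree-width. We need two known results.

\begin{theorem}[\cite{Seese}, with the compactness of tree-width \cite{Thomassen}]\label{thm:seese}
Every structure with a decidable GSO theory has finite tree-width.
\end{theorem}

\begin{theorem}[\cite{Courcelle,Blumensath}]\label{thm:collapse}
For every $k$, each GSO formula can be translated effectively into an MSO formula that is equivalent to it on all $k$-sparse structures, of any cardinality.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gso}]
Let $M$ be infinite with a decidable GSO theory. Its MSO theory is decidable, and it has finite tree-width by Theorem~\ref{thm:seese}. Let $P$ be a witness given by Theorem~\ref{thm:tw}. Both $M$ and $(M,P)$ are $k$-sparse for some $k$. By Theorem~\ref{thm:collapse}, the set $P$ is not GSO-definable in $M$, and the GSO theory of $(M,P)$ is decidable.
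\end{proof}

Theorem~\ref{thm:mso} follows from Theorem~\ref{thm:tw} and the next lemma. The lemma is a combination of known results, and we include its proof in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Every weakly sparse structure with a decidable MSO theory has finite tree-width.
\end{lemma}

\appendix

\section{Proof of Lemma~\ref{lem:nest}}\label{app:nest}

Call a vertex \emph{dominating} if it has a neighbor in every $U_j$. Such a vertex lies in $N(U_j)$ for all large $j$, so there are at most $w$ of them. Choose $j_0$ such that $U_{j_0}$ contains none.

\paragraph{The ray.}
For $j\ge j_0$, choose a vertex $v_j\in U_j$ and a finite path from $v_j$ to $v_{j+1}$ inside $U_j$. Let $H$ be the set of vertices on these paths. It is infinite and connected, and $H\setminus U_j$ is finite for every $j$. A vertex of $H$ with infinitely many neighbors in $H$ would be dominating, so $G[H]$ is locally finite. By K\H{o}nig's lemma, $G[H]$ contains a ray all of whose initial segments are shortest paths in $G[H]$. This ray $R$ is induced and has a tail in every $U_j$.

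\paragraph{The necklace.}
We choose the beads $D_1,D_2,\ldots$ one at a time. Each is a subset of $U_{j_0}$ and is disjoint from some $U_l$. A set with these two properties touches only finitely many $U_j$. Indeed, its vertices with a neighbor in $U_l$ lie in the finite set $N(U_l)$, and none of them is dominating.

To define $D_n$, choose $j\ge j_0+n$ such that $U_j$ touches none of the earlier beads. Let $Z$ be a finite connected subset of $U_j$ that contains $N(U_{j+1})\cap U_j$ and a vertex of $R$. Put
\[
D_n:=(U_j\setminus U_{j+1})\cup Z .
\]
A path in $U_j$ from a vertex of $U_j\setminus U_{j+1}$ to $Z$ meets $Z$ before it can enter $U_{j+1}$. So $D_n$ is connected. Since $Z$ is finite, $D_n$ is disjoint from some $U_l$, and hence meets $R$ in a finite non-empty set. No two of the sets $D_n$ touch, so $(R,\bigcup_n D_n)$ is a necklace with the required properties. \qed

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

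Let $M$ have a decidable MSO theory, and suppose that its Gaifman graph $G$ has no subgraph $K_{t,t}$. It suffices to show that the finite subgraphs of $G$ have bounded average degree. Then $M$ is $k$-sparse for some $k$, its GSO theory is decidable by Theorem~\ref{thm:collapse}, and Theorem~\ref{thm:seese} applies.

K\"uhn and Osthus~\cite{KO} proved that, for every finite graph $H$, every finite graph with no subgraph $K_{t,t}$ and with large enough average degree contains an induced subdivision of $H$. So if the average degree is unbounded, then $G$ contains an induced subdivision of every finite graph. We show that this contradicts decidability.

Call a set $Z$ \emph{short} if, for some vertices $u$ and $v$, it is contained in an inclusion-minimal connected set containing $u$ and $v$. Such a minimal set is a finite induced path, so short sets are finite. For a set $Y$, let $G(Z,Y)$ be the graph on $Z$ in which two distinct vertices are adjacent if both have a neighbor in the same component of $G[Y]$. Both notions are expressible in MSO.

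Let $H$ be a finite graph with vertices $v_1,\ldots,v_n$. Form $H'$ by subdividing every edge of $H$ once and adding, for each $i<n$, a new vertex adjacent to $v_i$ and $v_{i+1}$. In an induced subdivision of $H'$ in $G$, let $Z$ consist of the vertices $v_i$. Let $Y$ consist of the inner vertices of the paths that replace the edges of $H$. Then $Z$ is short and $G(Z,Y)$ is isomorphic to $H$.

Thus a first-order sentence holds in some finite graph if and only if it holds in $G(Z,Y)$ for some non-empty short $Z$ and some $Y$. The latter is an MSO statement about $M$. Finite satisfiability over graphs would then be decidable, contrary to Trakhtenbrot's theorem. \qed

\end{document}
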